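\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Measures on fibers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28A60, 03E75, 03E17, 54D30}
\keywords{non-separable measures, Radon measures, scattered fibers, precalibers, covering number of the null ideal}


\begin{abstract}
If a compact zerodimensional space carries a non-separable measure, then each of its continuous mappings into $2^\omega$ has a non-scattered fiber and, provided that $\omega_1$ is a precaliber of measure algebras, a fiber carrying a non-separable measure. We derive both parts of this theorem from one elementary lemma, using neither Maharam's theorem, nor differentiation of measures, nor a Cantor tree of sets. The lemma also gives the second part under $\mathrm{cov}(\mathcal{N})>\omega_1$, which is the optimal assumption.
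\end{abstract}

\maketitle

\section{Introduction}

The \emph{fibers} of a continuous mapping $f\colon K\to 2^\omega$ are the sets $f^{-1}(t)$, $t\in 2^\omega$. One may hope that if the compact space $K$ is large in some sense, then so is one of the fibers. For instance, by a result of Tkachenko, if $K$ maps continuously onto $[0,1]^{\omega_1}$, then some fiber does too (see \cite[Fact 2.1]{BN}). The main theorem of Borodulin-Nadzieja's paper \cite{BN} is a counterpart of this fact for measures. It says that if $K$ is zerodimensional and carries a non-separable measure, then
\begin{itemize}
\item[(A)] some fiber of $f$ is not scattered \cite[Theorem 3.1]{BN};
\item[(B)] if $\omega_1$ is a precaliber of measure algebras, then some fiber of $f$ carries a non-separable measure \cite[Theorem 2.4]{BN}.
\end{itemize}

Part (A) is also a special case of an earlier theorem of D\v{z}amonja and Kunen \cite[Theorem 2.7]{DK}, who allow any compact domain and any compact range carrying only separable measures. We will not be concerned with that generality. Both proofs of (A) use Maharam's theorem to pass to a nowhere separable measure, and then build a Cantor tree of sets over a shrinking sequence of closed subsets of the range. The splitting step rests on Maharam's theorem and Radon--Nikodym derivatives in \cite{DK}, and on an exhaustion argument in \cite{BN}. Part (B) is proved in \cite{BN} separately, by means of Maharam's theorem and the Vitali covering theorem.

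In this note we show that one short argument gives both parts. In Section \ref{non-separable} we choose clopen sets $A_\alpha$, $\alpha<\omega_1$, each far from the algebra generated by its predecessors and by the preimages of clopen subsets of $2^\omega$. Then $A_\alpha$ remains far from its predecessors on the fibers over a closed set $F_\alpha$ of positive measure, since otherwise local approximations of $A_\alpha$ could be glued into a global one. A point lying in uncountably many of the sets $F_\alpha$ gives (B). A point lying in infinitely many of them gives (A), as we show in Section \ref{scattered}.

The measures which we put on the fibers, and the final appeal to the precaliber, are taken from \cite{BN}. Passing to minimal bad sequences in Lemma \ref{main} is the classical stopping time device from the proof of Doob's maximal inequality, and it replaces the Vitali argument of \cite[Proposition 2.5]{BN}. The new point is that the approximating set may change from one piece of $2^\omega$ to another. This is what makes independent sets, and hence Maharam's theorem, unnecessary.

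We add two complements, which are not needed for (A) and (B). First, it is asked in \cite[Section 2]{BN} whether $\mathrm{cov}(\mathcal{N})>\omega_1$ suffices in (B). Theorem \ref{cov} says that it does, and in Section \ref{example} we recall why it is necessary. Second, Theorem \ref{finite} gives the remaining result of \cite{BN}, on finite-to-one mappings, for all ccc compact spaces.

\section{Non-separable measures on fibers}\label{non-separable}

All spaces are Hausdorff and a \emph{measure} is a Radon probability measure. A measure $\mu$ is \emph{separable} if the Borel sets form a separable space under the pseudometric $\mu(A\bigtriangleup B)$. In particular, $\mu$ is non-separable if there are uncountably many sets at mutual distance at least some $\varepsilon>0$. We use two standard facts about compact zerodimensional spaces. The clopen sets are dense in this pseudometric, and each finitely additive probability on the clopen sets extends uniquely to a measure.

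Recall that $\omega_1$ is a \emph{precaliber of measure algebras} if, whenever $a_\alpha$, $\alpha<\omega_1$, are nonzero elements of a measure algebra, there is an uncountable $\Lambda\subseteq\omega_1$ such that all finite meets of elements of $\{a_\alpha\colon\alpha\in\Lambda\}$ are nonzero.

\begin{thm}\label{measure fiber}
Let $K$ be a compact zerodimensional space carrying a non-separable measure $\mu$ and let $f\colon K\to 2^\omega$ be continuous. If $\omega_1$ is a precaliber of measure algebras, then some fiber of $f$ carries a non-separable measure.
\end{thm}

Fix $K$, $\mu$ and $f$ as in the theorem, and let $\nu=\mu f^{-1}$ be the image measure on $2^\omega$. For $\sigma\in 2^{<\omega}$ write
\[ [\sigma]=\{t\in 2^\omega\colon \sigma\subseteq t\}, \qquad K_\sigma=f^{-1}\big[[\sigma]\big]. \]
Let $\mathcal{U}$ be a non-principal ultrafilter on $\omega$. If $t\in\operatorname{supp}\nu$, that is, if $\mu(K_{t|n})>0$ for all $n$, then the formula
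\[ \mu_t(A)=\lim_{n\to\mathcal{U}}\frac{\mu(K_{t|n}\cap A)}{\mu(K_{t|n})} \qquad (A\subseteq K \mbox{ clopen}) \]
defines a measure $\mu_t$ on $K$. Since $\mu_t(K_{t|m})=1$ for every $m$, it is concentrated on $f^{-1}(t)$.

The following lemma needs no additional axioms.

\begin{lem}\label{main}
There are $\varepsilon>0$, clopen sets $A_\alpha\subseteq K$ and closed sets $F_\alpha\subseteq\operatorname{supp}\nu$, for $\alpha<\omega_1$, such that $\nu(F_\alpha)\geq\varepsilon$ and
\[ \mu_t(A_\alpha\bigtriangleup A_\beta)\geq\varepsilon \quad\mbox{whenever } \beta<\alpha \mbox{ and } t\in F_\alpha. \]
\end{lem}

\begin{proof}
A non-separable pseudometric space has no countable $2\varepsilon$-dense subset if $\varepsilon>0$ is small enough. Applying this to the clopen sets, we can fix $\varepsilon>0$ and choose clopen sets $A_\alpha$ recursively so that
\begin{equation}\label{far}
\mu(A_\alpha\bigtriangleup B)\geq 2\varepsilon \quad\mbox{for all } B\in\mathfrak{A}_\alpha,
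\end{equation}
where $\mathfrak{A}_\alpha$ is the countable algebra generated by all the sets $K_\sigma$ and by the sets $A_\beta$, $\beta<\alpha$.

Fix $\alpha$. Call $\sigma\in 2^{<\omega}$ \emph{bad} if there is $B_\sigma\in\mathfrak{A}_\alpha$ with
\begin{equation}\label{bad}
\mu\big(K_\sigma\cap(A_\alpha\bigtriangleup B_\sigma)\big)\leq\varepsilon\,\mu(K_\sigma).
\end{equation}
Let $F_\alpha$ be the closed set of those $t\in 2^\omega$ which have no bad initial segment, and let $t\in F_\alpha$. Every $\sigma$ with $\mu(K_\sigma)=0$ is bad, so $t\in\operatorname{supp}\nu$. For $\beta<\alpha$ we have $\mu(K_{t|n}\cap(A_\alpha\bigtriangleup A_\beta))>\varepsilon\,\mu(K_{t|n})$ for all $n$, so $\mu_t(A_\alpha\bigtriangleup A_\beta)\geq\varepsilon$.

The complement of $F_\alpha$ is the disjoint union of the sets $[\sigma]$, where $\sigma$ is a minimal bad sequence. Given a finite set $S$ of such sequences, put
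\[ C=\bigcup_{\sigma\in S}K_\sigma, \qquad B=\bigcup_{\sigma\in S}(K_\sigma\cap B_\sigma)\in\mathfrak{A}_\alpha. \]
For each $\sigma\in S$ the set $B$ agrees with $B_\sigma$ on $K_\sigma$. Hence (\ref{far}) and (\ref{bad}) give
\[ 2\varepsilon\leq\mu(A_\alpha\bigtriangleup B)\leq\varepsilon\,\mu(C)+\mu(K\setminus C)\leq\varepsilon+1-\mu(C). \]
Thus $\sum_{\sigma\in S}\nu([\sigma])=\mu(C)\leq 1-\varepsilon$. As $S$ was arbitrary, $\nu(F_\alpha)\geq\varepsilon$.
\end{proof}

\begin{proof} (of Theorem \ref{measure fiber})
Since $\omega_1$ is a precaliber of the measure algebra of $\nu$, there is an uncountable $\Lambda\subseteq\omega_1$ such that $\{F_\alpha\colon\alpha\in\Lambda\}$ has the finite intersection property. By compactness there is $t\in\bigcap_{\alpha\in\Lambda}F_\alpha$. The sets $A_\alpha$, $\alpha\in\Lambda$, are at mutual $\mu_t$-distance at least $\varepsilon$, so $\mu_t$ is a non-separable measure on $f^{-1}(t)$.
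\end{proof}

Only the measure algebra of $\nu$ was used above, and this allows us to weaken the hypothesis. Let $\lambda$ be the standard measure on $2^\omega$. The inequality $\mathrm{cov}(\mathcal{N})>\omega_1$ means that $2^\omega$ is not a union of $\omega_1$ many $\lambda$-null sets. The next proof combines Lemma \ref{main} with the known link between covering numbers and precalibers (see \cite{DP} for this subject), which we spell out for completeness.

\begin{thm}\label{cov}
In Theorem \ref{measure fiber} the assumption on precalibers can be replaced by $\mathrm{cov}(\mathcal{N})>\omega_1$.
\end{thm}

\begin{proof}
It suffices to find a point lying in $F_\alpha$ for uncountably many $\alpha$. Since $\nu$ is separable, the sequence $(F_\alpha)_{\alpha<\omega_1}$ has a condensation point $F_\gamma$: for every $\delta>0$ there are uncountably many $\alpha$ with $\nu(F_\alpha\bigtriangleup F_\gamma)<\delta$. So, for each $\xi<\omega_1$ we can choose ordinals $\alpha_n\geq\xi$ with $\nu(F_{\alpha_n}\bigtriangleup F_\gamma)\to 0$. Then $N_\xi=F_\gamma\setminus\bigcup_n F_{\alpha_n}$ is a Borel $\nu$-null set.

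Like every measure on a compact metric space, the normalized restriction of $\nu$ to $F_\gamma$ is the image of $\lambda$ under a Borel function $\varphi\colon 2^\omega\to F_\gamma$. The $\lambda$-null sets $\varphi^{-1}[N_\xi]$ do not cover $2^\omega$, so there is $t\in F_\gamma\setminus\bigcup_{\xi<\omega_1}N_\xi$. This point lies in $F_\alpha$ for unboundedly many $\alpha<\omega_1$.
\end{proof}

\section{Scattered and finite fibers}\label{scattered}

A space is \emph{scattered} if each of its nonempty subspaces has an isolated point. The results of this section are theorems of $\mathsf{ZFC}$.

\begin{thm}\label{perfect fiber}
Let $K$ be a compact zerodimensional space carrying a non-separable measure $\mu$ and let $f\colon K\to 2^\omega$ be continuous. Then some fiber of $f$ is not scattered.
\end{thm}

\begin{proof}
We use Lemma \ref{main} for $\alpha<\omega$. Since $\nu\big(\bigcap_m\bigcup_{n\geq m}F_n\big)\geq\varepsilon$, there is $t$ for which the set $I=\{n<\omega\colon t\in F_n\}$ is infinite.

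Suppose that $f^{-1}(t)$ is scattered. Then $\mu_t$ is a sum of point masses. (This is Rudin's theorem \cite{Rudin}: if anything were left after removing the point masses, its support would be a nonempty subset of $f^{-1}(t)$ without isolated points.) Take a finite set $Z$ with $\mu_t(Z)>1-\varepsilon$. There are $m<n$ in $I$ such that $A_m\cap Z=A_n\cap Z$. Then $\mu_t(A_n\bigtriangleup A_m)<\varepsilon$, although $t\in F_n$. This contradicts Lemma \ref{main}.
\end{proof}

This completes the proof of (A) and (B). The remaining result of \cite{BN}, Theorem 3.4 there, states that a compact zerodimensional space with a strictly positive measure and a finite-to-one continuous mapping into $2^\omega$ is separable. Such a space is \emph{ccc}, that is, every disjoint family of its open subsets is countable. It is enough to assume just this, a remark which may well be folklore. We follow the nested sets argument of \cite{BN}, with open sets in place of sets of positive measure.

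\begin{thm}\label{finite}
If a compact ccc space $K$ has a finite-to-one continuous mapping $f$ into a compact metric space, then $K$ is separable.
\end{thm}

\begin{proof}
Suppose not. A maximal disjoint family of nonempty separable open sets is countable, so its union is not dense. Hence there is a nonempty open $U_0$ with no nonempty separable open subset.

Given a nonempty open $U_n\subseteq U_0$, choose a countable $D_n\subseteq U_n$ such that $f[D_n]$ is dense in $f[U_n]$. By compactness, $f[\overline{D_n}]=f[\overline{U_n}]$. As $U_n$ is not separable, there is a nonempty open $U_{n+1}$ with $\overline{U_{n+1}}\subseteq U_n\setminus\overline{D_n}$. The sets $\overline{D_n}\subseteq\overline{U_n}\setminus\overline{U_{n+1}}$ are pairwise disjoint, and the fiber through any point of $\bigcap_n\overline{U_n}$ meets each of them. So this fiber is infinite, a contradiction.
\end{proof}

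\section{An example}\label{example}

The assumption of Theorem \ref{cov} cannot be weakened. This is shown by the following variant of \cite[Example 4.2]{BN}, whose idea goes back to Kunen \cite{Kunen} (see also \cite{KvM}).

\begin{example} A non-separable measure on a space with metrizable fibers, under $\mathrm{cov}(\mathcal{N})=\omega_1$.

Write $2^\omega$ as an increasing union of $\lambda$-null sets $N_\alpha$, $\alpha<\omega_1$, and pick closed sets $H_\alpha\subseteq 2^\omega\setminus N_\alpha$ with $\lambda(H_\alpha)\geq 1/2$. For every $t\in 2^\omega$ the set $I(t)=\{\alpha\colon t\in H_\alpha\}$ is countable. Put
\[ K=\{(t,x)\in 2^\omega\times 2^{\omega_1}\colon x(\alpha)=0 \mbox{ for all } \alpha\notin I(t)\}. \]
This set is closed, and its fiber over $t$ under the projection onto $2^\omega$ is homeomorphic to $2^{I(t)}$. So all the fibers are metrizable and carry only separable measures.

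Define $r\colon 2^\omega\times 2^{\omega_1}\to K$ by $r(t,x)=(t,x\cdot\chi_{I(t)})$, and let $\lambda_{\omega_1}$ be the standard measure on $2^{\omega_1}$. Every coordinate of $r$ is measurable, so the formula $\mu(A)=(\lambda\otimes\lambda_{\omega_1})(r^{-1}[A])$, for clopen $A\subseteq K$, defines a measure on $K$. Let $A_\alpha=\{(t,x)\in K\colon x(\alpha)=1\}$. If $\alpha\neq\beta$ and $t\in H_\alpha$, then the section of $r^{-1}[A_\alpha\bigtriangleup A_\beta]$ at $t$ is either $\{x\colon x(\alpha)\neq x(\beta)\}$ or $\{x\colon x(\alpha)=1\}$. Both sets have measure $1/2$. Therefore $\mu(A_\alpha\bigtriangleup A_\beta)\geq 1/4$, and $\mu$ is non-separable.
\end{example}

Consequently, the statement that the conclusion of Theorem \ref{measure fiber} holds for all $K$, $\mu$ and $f$ is equivalent to $\mathrm{cov}(\mathcal{N})>\omega_1$.

\end{document}
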